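\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Det}{\mathsf{Det}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dc}{\mathsf{dc}}

\title{A Short Proof of a Lower Bound on Determinantal Complexity}
\author{Claude}
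\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Determinantal complexity measures how large a matrix of affine functions must be for its determinant to equal a given polynomial. We give a short proof of the theorem of Kumar and Volk that the determinantal complexity of $\sum_{i=1}^n x_i^n$ is at least $1.5n-3$.

From an $m\times m$ representation we obtain $2m+2$ equations in $3n-4$ unknowns whose solution set is finite and nonempty, and this forces $2m+2\ge 3n-4$. The original proof relies on the dimension theory of varieties, and the recent quadratic lower bounds rely on the multihomogeneous B\'ezout theorem. The proof here needs only the adjugate matrix and a count of monomials. It works over every field whose characteristic does not divide $n$.
\end{abstract}

\section{Introduction}

\subsection{Determinantal representations}

A \emph{determinantal representation} of a polynomial $f\in\F[x_1,\ldots,x_n]$ is a square matrix of affine functions whose determinant is $f$. The least size of such a matrix is the \emph{determinantal complexity} $\dc(f)$. Valiant \cite{V79} showed that every algebraic formula can be converted into a determinantal representation of about the same size, which gave this measure a central place in algebraic complexity.

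A determinant of size $m$ has degree at most $m$, so $\dc(f)\ge\deg f$. Going beyond both the degree and the number of variables is harder, because every entry of the matrix may involve every variable. The usual test case is the power sum $\sum_{i=1}^n x_i^n$, for which both parameters equal $n$.

\subsection{Previous work}\label{sec:previous}

The first lower bounds concerned the permanent. Von zur Gathen \cite{vzG87} approached it through the singular locus of the determinant, and Mignon and Ressayre \cite{MR04} proved the bound $n^2/2$ for the $n\times n$ permanent over $\CC$ by examining second derivatives at a zero. For power sums in $n$ variables, Kumar \cite{K19} proved a bound of about $n/2$. Alper, Bogart and Velasco \cite{ABV17} raised it to $n+1$, when $n\ge5$ and the degree is at least $3$.

Kumar and Volk \cite{KV21} then proved that $\dc(\sum_i x_i^n)\ge 1.5n-3$. Their argument has three stages. It puts the matrix in a normal form at the origin, using von zur Gathen's result and a bound on the dimension of preimages. It then takes a Schur complement and clears denominators, obtaining a smaller matrix with entries of high degree. Finally, it bounds the size of that matrix by means of a lower bound for sums of products from \cite{K19,CKSV22}.

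In 2026, Sheshadri \cite{She26a} proved a lower bound of $\Omega(n^2)$ over $\CC$. Shorter proofs were given by Kumar and Volk \cite{KV26} and by Sheshadri \cite{She26b}. The latter states the bound $(n-1)^2/(4e)$, which exceeds $1.5n-3$ for $n\ge17$. Both of the shorter proofs treat the left and right kernel vectors of the matrix as unknowns. They lift a large explicit set of points to solutions of a square polynomial system, and then estimate the multihomogeneous B\'ezout number of that system.

\subsection{Our result}

We give a new proof of the main theorem of \cite{KV21}.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $\F$ be a field whose characteristic does not divide $n$, for example $\F=\CC$. Then, over $\F$,
\[
\dc\Big(\sum_{i=1}^n x_i^n\Big)\ge 1.5n-3 .
\]
\end{theorem}

This covers all the values of $n$ and all the fields treated in \cite{KV21}. Our contribution is the simplicity of the argument, and we do not recover the quadratic bound. The proof uses no singular loci, Schur complements or lower bounds for sums of products, and no form of B\'ezout's theorem. It assumes nothing beyond standard identities for determinants.

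Several ingredients come from earlier work. We take from \cite{She26a,KV26,She26b} the use of kernel vectors as unknowns, together with the formula for the gradient in terms of these vectors. A minor of size $n-1$ already plays a role in \cite{KV21}, as one entry of the Schur complement after denominators are cleared. The observation that the partial derivatives of a power sum keep finitely many common zeros when terms of lower degree are added is from \cite{K19,CKSV22}. The new step is to confine both kernel vectors to the rows and columns of the minor. After that, it is enough to count equations and unknowns.

\subsection{Overview of the proof}

Suppose that $f=\sum_i x_i^n$ is the determinant of an $m\times m$ affine matrix $M$. Let $A$ be the top left $(n-1)\times(n-1)$ block of $M$, and let $g=\Det(A)$. Note that $\deg g<n$.

\subsubsection*{Confining the kernel vectors to a block}

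We look for a point $\vx$, together with left and right kernel vectors $\vu,\vv$ of $M(\vx)$ that begin with $1$ and vanish outside the first $n-1$ coordinates. We also ask that the $(1,1)$ cofactors of $M(\vx)$ and $A(\vx)$ both equal $1$. These are $2m+2$ equations in $n+2(n-2)=3n-4$ unknowns. After row and column operations on $M$, a smooth zero of $f$ supplies a solution.

\subsubsection*{Comparing two gradients}

At any solution, $\vu$ and $\vv$ are also kernel vectors of $A(\vx)$. The gradient of a determinant can be read off from its kernel vectors and one nonzero cofactor, so $f$ and $g$ have the same gradient at $\vx$. Thus each $x_i^{n-1}$ equals a polynomial of lower degree, which leaves finitely many solutions. A finite nonempty solution set requires at least as many equations as unknowns, so $2m+2\ge3n-4$.

In Section~\ref{sec:proof} we carry this out modulo the ideal generated by the equations. In that form, the last step has a direct proof of a few lines.

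\section{Preliminaries}

Vectors are columns, $\ve_1$ is the first standard basis vector, and $\partial_i$ stands for $\partial/\partial x_i$. For a square matrix $X$ over a commutative ring, $X'$ denotes $X$ with its first row and column deleted. The adjugate $\adj(X)$, the transposed matrix of cofactors, satisfies
\[
X\adj(X)=\adj(X)X=\Det(X)\cdot I
\qquad\text{and}\qquad
\adj(X)_{1,1}=\Det(X').
\]

\begin{definition}
An \emph{affine matrix} of size $m$ is a matrix $M=M_0+\sum_{i=1}^n x_iM_i$ with all $M_i\in\F^{m\times m}$. For $f\in\F[\vx]$, we write $\dc(f)$ for the least size of an affine matrix $M$ with $\Det(M)=f$.
\end{definition}

The derivative of a determinant with respect to an entry is the cofactor of that entry. The chain rule therefore gives \emph{Jacobi's formula} for an affine matrix:
\begin{equation}\label{eq:jacobi}
\partial_i\Det(M)=\tr\big(\adj(M)\,M_i\big).
\end{equation}

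\section{A proof of the lower bound}\label{sec:proof}

We begin with the comparison of equations and unknowns. It is a special case of Krull's height theorem, and we include the standard counting proof (cf.\ \cite[Chapter~11]{AM69}).

\begin{lemma}\label{lem:count}
Let $q_1,\ldots,q_k\in\F[z_1,\ldots,z_N]$ have a common zero in $\F^N$, and let $J$ be the ideal they generate. If $\F[\vz]/J$ is a finite-dimensional vector space over $\F$, then $k\ge N$.
\end{lemma}

\begin{proof}
Translate the common zero to the origin, and let $b_1,\ldots,b_s$ be polynomials that span $\F[\vz]/J$. Every polynomial $h$ is an $\F$-linear combination of the $b_\ell$ plus a sum $\sum_j q_jh_j$. Expand each $h_j$ in the same way, and continue. After $t$ rounds, $h$ is an $\F$-linear combination of the products
\[
b_\ell\, q_1^{\alpha_1}\cdots q_k^{\alpha_k},\qquad \alpha_1+\cdots+\alpha_k<t,
\]
plus an element of $J^t$. Elements of $J^t$ have no monomials of degree less than $t$. Hence these products, with their terms of degree at least $t$ deleted, span all polynomials of degree less than $t$. This gives
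\[
\binom{N+t-1}{N}\le s\binom{k+t-1}{k}\qquad\text{for all }t\ge1.
\]
The two sides grow like $t^N$ and $t^k$, so $N\le k$.
\end{proof}

\subsection{The adjugate in terms of kernel vectors}

The next lemma is the familiar fact that a matrix of corank one has an adjugate of rank one, with the scaling fixed.

\begin{lemma}\label{lem:adj}
Let $X$ be a square matrix of size at least $2$ over a commutative ring, with $\Det(X')=1$. Suppose that $X\vv=0$ and $\vu^TX=0$, where $u_1=v_1=1$. Then $\adj(X)=\vv\vu^T$.
\end{lemma}

\begin{proof}
If $X\vw=0$, then $\vw-w_1\vv$ is a kernel vector of $X$ with first coordinate zero. Its other coordinates form a kernel vector of the invertible matrix $X'$, so $\vw=w_1\vv$. Likewise, $\vw^TX=0$ implies $\vw=w_1\vu$.

From $\Det(X)\vv=\adj(X)X\vv=0$ we get $\Det(X)=0$. Thus the rows of $\adj(X)$ lie in the left kernel of $X$, and its columns lie in the right kernel. The first row begins with $\Det(X')=1$, so it is $\vu^T$. The $j$-th column then begins with $u_j$, so it is $u_j\vv$.
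\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\sum_i x_i^n=\Det(M)$, where $M$ is an affine matrix of size $m$. Comparing degrees gives $m\ge n$. Since $M$ remains a representation of $f$ over any extension field, we may assume that $\F$ contains an element $\omega$ with $\omega^n=-1$.

At the point $\va=(1,\omega,0,\ldots,0)$ we have $f(\va)=0$ and $\partial_1f(\va)=n\neq0$. So $M(\va)$ is singular, and its adjugate is nonzero by \eqref{eq:jacobi}. Hence it has rank $m-1$. After multiplying $M$ on both sides by invertible constant matrices, we may assume that
\[
M(\va)=\diag(0,1,\ldots,1).
\]
This multiplies $\Det(M)$ by a nonzero constant, which we remove by rescaling the first row. The rescaling does not change $M(\va)$.

Let $A=A_0+\sum_i x_iA_i$ be the top left $(n-1)\times(n-1)$ block of $M$, and let $g=\Det(A)$. Introduce $2(n-2)$ new variables, arranged in two vectors of length $m$:
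\[
\vu=(1,u_2,\ldots,u_{n-1},0,\ldots,0)^T,\qquad
\vv=(1,v_2,\ldots,v_{n-1},0,\ldots,0)^T.
\]
Consider the following $2m+2$ equations in the $3n-4$ variables of $\vx$, $\vu$ and $\vv$:
\begin{equation}\label{eq:system}
M\vv=0,\qquad \vu^TM=0,\qquad \Det(M')=1,\qquad \Det(A')=1.
\end{equation}
They have the solution $\vx=\va$, $\vu=\vv=\ve_1$. Let $R$ be the polynomial ring in these variables modulo the equations \eqref{eq:system}. We show that $R$ is finite-dimensional over $\F$.

Let $\bar\vu$ and $\bar\vv$ consist of the first $n-1$ coordinates of $\vu$ and $\vv$. The remaining coordinates are zero, so $A\bar\vv=0$ and $\bar\vu^TA=0$ in $R$. Applying Lemma~\ref{lem:adj} over $R$, to $M$ and to $A$, gives
\[
\adj(M)=\vv\vu^T\qquad\text{and}\qquad\adj(A)=\bar\vv\bar\vu^T.
\]
The first identity expresses every $u_j$ and $v_j$ as a polynomial in $\vx$, so $R$ is spanned by the monomials in $\vx$. Together with \eqref{eq:jacobi}, the two identities show that in $R$, for every $i$,
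\[
n\,x_i^{n-1}=\partial_if=\vu^TM_i\vv=\bar\vu^TA_i\bar\vv=\partial_ig.
\]
Now $n\ne0$ in $\F$, and $\partial_ig$ has degree at most $n-2$. So any monomial divisible by some $x_i^{n-1}$ is equal in $R$ to a polynomial of smaller degree. By induction on the degree, $R$ is spanned by the finitely many monomials in $\vx$ whose exponents are all at most $n-2$.

Lemma~\ref{lem:count} now gives $2m+2\ge 3n-4$, that is, $m\ge1.5n-3$.
\end{proof}

\begin{remark}
The degree need not equal the number of variables. Let $n\ge2$ and $d\ge3$, with $d\neq0$ in $\F$. For $\sum_{i=1}^n x_i^d$, take $\omega^d=-1$ and a block $A$ of size $d-1$. The same proof has $n+2(d-2)$ unknowns, and gives $\dc(\sum_{i=1}^n x_i^d)\ge d+n/2-3$.
\end{remark}

\begin{thebibliography}{CKSV22}

\bibitem[ABV17]{ABV17}
Jarod Alper, Tristram Bogart, and Mauricio Velasco.
\newblock A lower bound for the determinantal complexity of a hypersurface.
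\newblock \emph{Foundations of Computational Mathematics}, 17(3):829--836, 2017.

\bibitem[AM69]{AM69}
Michael F. Atiyah and Ian G. Macdonald.
\newblock \emph{Introduction to Commutative Algebra}.
\newblock Addison-Wesley, 1969.

\bibitem[CKSV22]{CKSV22}
Prerona Chatterjee, Mrinal Kumar, Adrian She, and Ben Lee Volk.
\newblock Quadratic lower bounds for algebraic branching programs and formulas.
\newblock \emph{Computational Complexity}, 31(2):8, 2022.

\bibitem[Kum19]{K19}
Mrinal Kumar.
\newblock A quadratic lower bound for homogeneous algebraic branching programs.
\newblock \emph{Computational Complexity}, 28(3):409--435, 2019.

\bibitem[KV21]{KV21}
Mrinal Kumar and Ben Lee Volk.
\newblock A lower bound on determinantal complexity.
\newblock In \emph{36th Computational Complexity Conference}, LIPIcs 200, 4:1--4:12, 2021. arXiv:2009.02452.

\bibitem[KV26]{KV26}
Mrinal Kumar and Ben Lee Volk.
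\newblock A quadratic lower bound on determinantal complexity.
\newblock arXiv:2609.34462, 2026.

\bibitem[MR04]{MR04}
Thierry Mignon and Nicolas Ressayre.
\newblock A quadratic bound for the determinant and permanent problem.
\newblock \emph{International Mathematics Research Notices}, 2004(79):4241--4253, 2004.

\bibitem[She26a]{She26a}
Karthik Sheshadri.
\newblock A fully Lean-verified quadratic lower bound on the border determinantal complexity of $x_1^n+\cdots+x_n^n$ over $\CC$, including the symmetric and exact models.
\newblock arXiv:2606.13628, 2026.

\bibitem[She26b]{She26b}
Karthik Sheshadri.
\newblock A short proof of a quadratic lower bound on the border determinantal complexity of $x_1^n+\cdots+x_n^n$ over $\CC$: A simple human exposition.
\newblock arXiv:2606.11090, version of October 2026.

\bibitem[Val79]{V79}
Leslie G. Valiant.
\newblock Completeness classes in algebra.
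\newblock In \emph{11th ACM Symposium on Theory of Computing}, pages 249--261, 1979.

\bibitem[vzG87]{vzG87}
Joachim von zur Gathen.
\newblock Permanent and determinant.
\newblock \emph{Linear Algebra and its Applications}, 96:87--100, 1987.

\end{thebibliography}

\end{document}
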